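\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\tr}{tr}
\newcommand{\A}{{\mathcal A}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\Ccal}{{\mathcal C}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\p}{\partial}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}

\begin{document}

\title[Quantization of an arbitrary endomorphism bundle]
{A graph formula for deformation quantization of an arbitrary endomorphism bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Gammelgaard's graph-theoretic formula to the endomorphism bundle of every smooth complex vector bundle with a connection on a pseudo-K\"ahler manifold. Apart from the symmetry factor, the coefficient of each graph is $0$ or $\pm1$ and is given in closed form. For a holomorphic Hermitian bundle we recover Karabegov's star product and obtain a formula for it with no cancellations. We also determine all connections for which separation of variables is possible, and all star products with this property.
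\end{abstract}
\maketitle

\section{Introduction}

A deformation quantization of a Poisson manifold $(M,\{\cdot,\cdot\})$ replaces the pointwise product of functions by an associative $\C[[\nu]]$-bilinear product
\begin{equation}\label{E:star}
 f\ast g=\sum_{r\ge0}\nu^rC_r(f,g)
\end{equation}
on $C^\infty(M)[[\nu]]$, called a star product \cite{BFFLS}. The operators $C_r$ are bidifferential, $C_0(f,g)=fg$, and $C_1(f,g)-C_1(g,f)=i\{f,g\}$. We always require the constant $1$ to be the unit. For an open set $U\subset M$ we write $\A(U)$ for the algebra $(C^\infty(U)[[\nu]],\ast)$.

Star products exist on all Poisson manifolds \cite{Ko}, but closed formulas for them are rare. Kontsevich's formula \cite{Ko} on a linear space is a sum over graphs whose coefficients are integrals. On K\"ahler manifolds, graph formulas were found by Reshetikhin and Takhtajan \cite{RT}, Gammelgaard \cite{G}, and Xu \cite{X}. Gammelgaard's formula, reproved in \cite{K2}, covers all star products with separation of variables. It is a sum over acyclic graphs $\Gamma$ with the coefficients $\pm1/|\Aut(\Gamma)|$.

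Star products on the endomorphism bundle of a vector bundle were constructed by Fedosov \cite{F} on symplectic manifolds and by Bursztyn and Waldmann \cite{BW1} on Poisson manifolds. The first construction is recursive (see \cite{D} for the terms of low order), and the second requires the inversion of a formal differential operator. For bundles pulled back to a cotangent bundle, pseudodifferential calculus gives a formula in terms of holonomies \cite{AMOPS}. Holomorphic Hermitian bundles on K\"ahler manifolds were quantized with separation of variables in \cite{NW}, and as a category in \cite{Y}.

The work closest to ours is Karabegov's paper \cite{K3}. For a holomorphic Hermitian bundle he defined a star product $\ast_u$ on endomorphisms and extended Gammelgaard's formula to it. In his formula the coefficient of a graph with $s\ge1$ matrix-valued vertices is an alternating sum of up to $2^{s-1}$ products of inverse factorials.

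In this paper we remove both hypotheses on the bundle and eliminate the alternating sums. Let $\ast$ be any star product with separation of variables on a pseudo-K\"ahler manifold. For every smooth complex vector bundle $E$ with any connection we construct a canonical star product $\star$ on $\End(E)$ and prove that
\[
 f\star g=\sum_{[\Gamma]}\frac{c(\Gamma)}{|\Aut(\Gamma)|}\,\Gamma(f,g),\qquad c(\Gamma)\in\{0,1,-1\},
\]
where the graphs are acyclic and $c(\Gamma)$ is given by an explicit rule (Theorem \ref{T:main}). If the curvature is of type $(1,1)$, then $\star$ is Karabegov's product. In that case we obtain a formula in which $c(\Gamma)$ is the parity sign of the number of internal vertices and the terms are linearly independent (Theorem \ref{T:hol}). Finally, we show that separation of variables is possible exactly when the trace-free part of the curvature is of type $(1,1)$, and that the formula then gives all products with this property (Theorem \ref{T:class}).

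Three ideas are borrowed. Deformed transition functions describe quantized bundles in \cite{BW2}. The insertion of a $\ast$-inverse between two factors comes from \cite{K3}. Our composition formula refines Gammelgaard's proof of associativity in \cite{G}. The new steps are a normalization of the deformed transition functions by parallel transport and a closed solution of the resulting nonlinear equations.

\section{Deformation quantizations with separation of variables}\label{S:sep}

Let $(M,\omega_{-1})$ be a pseudo-K\"ahler manifold with metric tensor $g_{k\bar l}$ and inverse tensor $g^{\bar lk}$. We write $\p_k=\p/\p z^k$ and $\p_{\bar l}=\p/\p\bar z^l$. A star product on $M$ has separation of variables if $f\ast g=fg$ whenever the local function $f$ is holomorphic or the local function $g$ is antiholomorphic. Equivalently, only antiholomorphic derivatives fall on $f$ and only holomorphic ones on $g$.

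By \cite{K1}, such products correspond bijectively to the closed formal $(1,1)$-forms $\omega=\nu^{-1}\omega_{-1}+\omega_0+\nu\omega_1+\ldots$. If $\omega=i\p\bar\p\Phi$ on a chart, then the product corresponding to $\omega$ is the only one that satisfies there
\begin{equation}\label{E:phi}
 (\p_k\Phi)\ast f=(\p_k\Phi)f+\p_kf.
\end{equation}

The product in $\Mat_d(\A(U))$ is also denoted by $\ast$. A matrix is $\ast$-invertible if its term of order $\nu^0$ is pointwise invertible. For matrix-valued functions, \emph{$F^{-1}$ always denotes the $\ast$-inverse and $\tilde F$ the pointwise inverse}.

Let $E$ be a complex vector bundle of rank $d$. Following \cite{Aa} and \cite{K3}, we call a product (\ref{E:star}) on the formal sections of $\End(E)$ a star product associated to $\ast$ if $C_0$ is the composition and the resulting algebra is locally isomorphic to $\Mat_d(\A(U))$ by formal differential operators. A connection $\nabla$ on $E$ induces a connection on $\End(E)$. A product on $\End(E)$ has separation of variables with respect to $\nabla$ if the product of local sections $f$ and $g$ is $fg$ whenever $\nabla^{0,1}f=0$ or $\nabla^{1,0}g=0$.

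Suppose that the curvature of $\nabla$ is of type $(1,1)$. By the Koszul--Malgrange theorem \cite{KM}, applied to $M$ and to its conjugate, $E$ has local frames annihilated by $\nabla^{0,1}$ and local frames annihilated by $\nabla^{1,0}$. In a frame of the first kind we thus have
\begin{equation}\label{E:u}
 \nabla_{\bar l}s=\p_{\bar l}s,\qquad \nabla_ks=u\,\p_k(\tilde us)
\end{equation}
for an invertible matrix-valued function $u$. Karabegov's product is
\begin{equation}\label{E:uprod}
 f\ast_ug=\big((fu)\ast u^{-1}\ast(gu)\big)\tilde u.
\end{equation}
In \cite{K3} the matrix $u$ is a Hermitian metric, and our $E$ is denoted by $E^\ast$.

\section{Deformation quantization of arbitrary endomorphism bundles}\label{S:constr}

In this section $\ast$ may be any star product on any Poisson manifold $M$. A \emph{transport} on $E$ is a smooth family of isomorphisms $\tau(w,y):E_y\to E_w$, defined near the diagonal of $M\times M$, with $\tau(y,y)=1$.

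Trivialize $E$ over an open set $U$ so small that $\tau$ is defined on $U\times U$. By a \emph{family} we mean an element $A_w(y)$ of $\Mat_d(C^\infty(U\times U))[[\nu]]$ whose leading term is pointwise invertible. We regard $A_w$ as an invertible element of $\Mat_d(\A(U))$ depending on the parameter $w$. In an expression such as $(A_w\ast A_y^{-1})(y)$, the subscripts are held fixed while the product is computed, and the result is then evaluated at $y$.

\begin{lemma}\label{L:AB}
There exist families $A$ and $B$ such that for all $w,y\in U$
\begin{equation}\label{E:AB}
 (A_w\ast A_y^{-1})(y)=\tau(w,y),\qquad (B_y^{-1}\ast B_w)(y)=\tau(y,w).
\end{equation}
They are unique up to the substitutions $A_w\mapsto A_w\ast P$ and $B_w\mapsto P'\ast B_w$ with invertible $P,P'\in\Mat_d(\A(U))$.
\end{lemma}
\begin{proof}
The two equations are mirror images of each other, so we treat the first. The substitutions clearly preserve it. Modulo $\nu$ it says that $A_w(y)=\tau(w,y)A_y(y)$. Hence, up to a substitution, the leading term of $A$ must be $\tau$. For such $A$ and $r\ge1$, adding $\nu^r\delta(w,y)$ to $A_w(y)$ changes the left-hand side by
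\[
 \nu^r\big(\delta(w,y)-\tau(w,y)\delta(y,y)\big)\pmod{\nu^{r+1}}.
\]
Suppose that the left-hand side equals $\tau+\nu^r\epsilon$ modulo $\nu^{r+1}$. Both sides of the equation equal $1$ for $w=y$, so $\epsilon(y,y)=0$, and $\delta=-\epsilon$ removes the error. This proves existence.

If two solutions differ by $\nu^r\delta$ modulo $\nu^{r+1}$, then $\delta(w,y)=\tau(w,y)\delta(y,y)$. The substitution with $P(y)=1+\nu^r\delta(y,y)$ makes them agree modulo $\nu^{r+1}$. The product of these substitutions converges $\nu$-adically.
\end{proof}

For $F\in\Mat_d(\A(U))$ we set
\begin{equation}\label{E:sigma}
 \sigma(F)(y)=(B_y^{-1}\ast F\ast A_y^{-1})(y).
\end{equation}
The leading term of the formal differential operator $\sigma$ is invertible and of order zero. Therefore $\sigma^{-1}$ is also a formal differential operator. We write $\hat f=\sigma^{-1}(f)$ and define
\begin{equation}\label{E:def}
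 f\star g=\sigma\big(\hat f\ast\hat1^{-1}\ast\hat g\big).
\end{equation}

\begin{theorem}\label{T:exist}
Formula (\ref{E:def}) defines a global star product on $\End(E)$ associated to $\ast$. Its unit is the identity section, and it depends only on $\ast$ and $\tau$.
\end{theorem}
\begin{proof}
A substitution from Lemma \ref{L:AB} replaces $\hat f$ by $P'\ast\hat f\ast P$ for all $f$. It changes $\hat f\ast\hat1^{-1}\ast\hat g$ in the same way, and so it does not change $\star$.

A change of trivialization replaces $\tau(w,y)$ by $h(w)\tau(w,y)\tilde h(y)$. The families $h(w)A_w$ and $B_w\tilde h(w)$ solve the new equations, and with them $\sigma(F)$ becomes $h\sigma(F)\tilde h$. This is the transformation law of a section of $\End(E)$. Hence the local products glue.

The bijection $f\mapsto\hat f\ast\hat1^{-1}$ takes $\star$ to $\ast$ and $1$ to $1$. If the leading terms of $A_w(y)$ and $B_w(y)$ are chosen to be $\tau(w,y)$ and $\tau(y,w)$, then this bijection is the identity modulo $\nu$.
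\end{proof}

{\it Remark.} Lemma \ref{L:AB} and the construction of $\star$ remain valid if all functions are replaced by formal power series, centered at a point $x$ in every variable. The construction commutes with taking Taylor series. Thus $(f\star g)(x)$ depends only on the Taylor series of $\tau$ at $(x,x)$, and it can be computed from any formal solution of (\ref{E:AB}).

\section{Formal parallel transport}

From now on $M$ and $\ast$ are as in Section \ref{S:sep}, and $\nabla$ is an arbitrary connection on $E$. In this section we assign a transport to $\nabla$.

We form iterated covariant derivatives using $\nabla$ and the Levi-Civita connection. The last argument corresponds to the derivative taken first. For $w\in M$ there is a unique infinite jet at $w$ of a frame $e_w(y):E_w\to E_y$ such that $e_w(w)=1$ and
\begin{equation}\label{E:normal}
 (\nabla^{i+j}e_w)(\underbrace{\xi,\ldots,\xi}_{i},\underbrace{\bar\eta,\ldots,\bar\eta}_{j})=0
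\end{equation}
for all $\xi\in T_w^{1,0}M$, $\bar\eta\in T_w^{0,1}M$, and $i+j\ge1$. Indeed, (\ref{E:normal}) expresses the Taylor coefficients of bidegree $(i,j)$ through those of lower total degree. They depend smoothly on $w$. By Borel's lemma there is a transport $\tau$ such that the jet of $\tau(w,\cdot)$ at $w$ is $\tilde e_w$ for all $w$.

In the rest of the paper $\star$ denotes the product defined by this transport. By the preceding remark, it depends only on $\ast$ and $\nabla$.

\begin{proposition}\label{P:red}
Let the curvature of $\nabla$ be of type $(1,1)$, and let $u$ be as in (\ref{E:u}). Then the Taylor series of $\tau$ at $(x,x)$ is
\begin{equation}\label{E:tauhol}
 \tau(w,y)=u(w)\,\tilde u(z_y,\bar z_w),
\end{equation}
where $u(z,\bar z)$ stands for its Taylor series at $x$ and $z_y$ denotes the coordinates of $y$. Moreover, $\star=\ast_u$.
\end{proposition}
\begin{proof}
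We check that $e_w(y)=u(z_y,\bar z_w)\tilde u(w)$ satisfies (\ref{E:normal}). Since $\nabla^{0,1}e_w=0$ and the Levi-Civita connection preserves types, (\ref{E:normal}) holds for $j\ge1$. The series $\tilde u(y)u(z_y,\bar z_w)-1$ lies in the ideal generated by $\bar z_y-\bar z_w$. By (\ref{E:u}), so does $\nabla^{1,0}e_w$. Derivatives of type $(1,0)$ preserve this ideal, which gives (\ref{E:normal}) for $j=0$. Formula (\ref{E:tauhol}) follows.

The series $A_w(y)=u(w)\tilde u(z_y,\bar z_w)$ is holomorphic in $y$, and the series $B_w(y)=\tilde u(z_w,\bar z_y)$ is antiholomorphic in $y$. For these families all products and inverses in (\ref{E:AB}) are pointwise, and both equations hold. In (\ref{E:sigma}) the first factor is differentiated only antiholomorphically and the last only holomorphically. Hence $\sigma(F)=(u\ast F\ast u)\tilde u$. It follows that $\hat f=u^{-1}\ast(fu)\ast u^{-1}$ and $\hat1=u^{-1}$, so (\ref{E:def}) becomes (\ref{E:uprod}).
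\end{proof}

\section{Feynman graphs and a composition formula}

In this section we work on a chart with a potential $\Phi$. We set $G_{k\bar l}=\p_k\p_{\bar l}\Phi$ and denote the inverse matrix by $G^{\bar lk}=\nu g^{\bar lk}+\ldots$.

By a \emph{graph} we mean a finite directed multigraph without directed cycles, each of whose vertices is either \emph{marked} or \emph{regular}, subject to two conditions.
\begin{enumerate}
\item The marked vertices are linearly ordered, and every directed path between two of them goes from the earlier one to the later one.
\item Each regular vertex has an incoming edge, an outgoing edge, and at least three edges in all.
\end{enumerate}
Isomorphisms act on vertices and edges and preserve the ordered set of marked vertices. The directed paths define a partial order on the marked vertices, which we call the \emph{path order}. Every edge lies on a directed path between marked vertices. Thus a marked vertex is incomparable with all other marked vertices if and only if it is isolated. We denote by $R(\Gamma)$ the number of regular vertices of $\Gamma$ and by $e(\Gamma)$ the number of edges.

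A graph $\Gamma$ with $n$ marked vertices acts on matrix-valued functions $F(y_1,\ldots,y_n)$ as follows. The variable $y_i$ belongs to the $i$-th marked vertex. For each regular vertex, multiply $F$ by a copy of $\Phi$ in a new variable. For each edge, apply $\p_{\bar l}$ to the variable of its tail and $\p_k$ to the variable of its head. Then set all variables equal and contract the two indices of each edge with $G^{\bar lk}$. The result $\Gamma(F)$ is a function of one point.

The series $\Gamma(F)$ is divisible by $\nu^{e(\Gamma)-R(\Gamma)}$, and $3R(\Gamma)\le2e(\Gamma)$. Hence
\begin{equation}\label{E:bound}
 e(\Gamma)\le3r\quad\text{if $\Gamma$ contributes to the coefficient of $\nu^r$.}
\end{equation}
For a set $\Ccal$ of partial orders on $\{1,\ldots,n\}$ we can therefore define
\[
 W_\Ccal(F)=\sum_{[\Gamma]}\frac{(-1)^{R(\Gamma)}}{|\Aut(\Gamma)|}\,\Gamma(F),
\]
where the sum is over the isomorphism classes of graphs whose path order lies in $\Ccal$. Let $\Ccal'$ be a set of partial orders on $\{n+1,\ldots,n+n'\}$. We denote by $\Ccal\times\Ccal'$ the set of all partial orders on $\{1,\ldots,n+n'\}$ whose restrictions to the two parts lie in $\Ccal$ and $\Ccal'$.

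\begin{lemma}\label{L:comp}
For functions $F(y_1,\ldots,y_n)$ and $F'(y_{n+1},\ldots,y_{n+n'})$,
\[
 W_\Ccal(F)\ast W_{\Ccal'}(F')=W_{\Ccal\times\Ccal'}(FF').
\]
\end{lemma}

For $n=n'=1$ this is Gammelgaard's formula \cite{G}. His weighted graphs appear when $\Phi$ and $G^{\bar lk}$ are expanded in powers of $\nu$.

\begin{proof}
Let $\diamond$ be the product given by the sum over all graphs with two marked vertices, which we call the source and the sink. We first prove the lemma with $\diamond$ in place of $\ast$.

To describe derivatives of $W_\Ccal(F)$, we allow labelled legs attached to vertices. A leg applies a prescribed partial derivative to the variable of its vertex. A regular vertex must still have an incoming and an outgoing edge, but legs count towards its minimal valence three. We claim that an iterated derivative of $W_\Ccal(F)$ is given by the same sum as $W_\Ccal(F)$, taken over the graphs with the corresponding legs.

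Indeed, one more derivative $\p$ falls on a vertex or on an edge. In the first case it adds a leg to that vertex. In the second case, since
\[
 \p G^{\bar lk}=-G^{\bar lp}(\p G_{p\bar n})G^{\bar nk},
\]
it subdivides the edge by a regular vertex carrying the new leg, with the required sign. Neither operation changes the path order. Both are undone by deleting the new leg and smoothing out its vertex if that vertex is regular and has become bivalent. Thus the classes of new graphs obtained from $\Gamma$ correspond to the orbits of $\Aut(\Gamma)$ on the vertices and edges, and their automorphism groups are the stabilizers. The claim follows by induction.

Consequently, $W_\Ccal(F)\diamond W_{\Ccal'}(F')$ is a sum over triples $(\Gamma_0,\Gamma_1,\Gamma_2)$. Here $\Gamma_0$ has two marked vertices, the legs of $\Gamma_1$ are labelled by the edges leaving the source of $\Gamma_0$, and the legs of $\Gamma_2$ are labelled by the edges entering its sink. Inserting $\Gamma_1$ and $\Gamma_2$ in place of the source and the sink, we obtain a graph $\Gamma$ with path order in $\Ccal\times\Ccal'$.

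Conversely, let $\Gamma$ be such a graph. Let $V_1$ consist of the first $n$ marked vertices and all vertices from which one of them can be reached. Let $V_2$ consist of the last $n'$ marked vertices and all vertices reachable from them. These sets are disjoint by condition (1). No edge enters $V_1$ and no edge leaves $V_2$. They span graphs with legs $\Gamma_1$ and $\Gamma_2$, and contracting them to points gives $\Gamma_0$. This inverts the insertion.

The classes $[\Gamma]$ with a given $\Gamma_0$ therefore correspond to the orbits of $\Aut(\Gamma_0)$ on the pairs $([\Gamma_1],[\Gamma_2])$. The homomorphism $\Aut(\Gamma)\to\Aut(\Gamma_0)$ has kernel $\Aut(\Gamma_1)\times\Aut(\Gamma_2)$, and its image is the stabilizer of the pair. Summing over an orbit, we get the factor $1/|\Aut(\Gamma)|$. This proves the lemma for $\diamond$.

In particular, $(f\diamond g)\diamond h$ and $f\diamond(g\diamond h)$ both equal the sum over all graphs with three marked vertices. A graph with an edge differentiates both $f$ and $g$ in $f\diamond g$, and only the single edge contributes to order $\nu$. So $\diamond$ is a star product with separation of variables, and it remains to verify (\ref{E:phi}).

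Let $\Gamma$ be a graph with two marked vertices whose source has at least two edges. Make the source regular and join a new source to it by one edge. This gives a bijection, preserving automorphism groups, onto the graphs whose source has exactly one edge and which have a regular vertex. Since $G_{p\bar l}G^{\bar lk}=\delta_p^k$, corresponding terms of $(\p_p\Phi)\diamond f$ cancel. The two remaining graphs give $(\p_p\Phi)f+\p_pf$. Hence $\diamond=\ast$.
\end{proof}

Lemma \ref{L:comp} is an identity between formal polydifferential operators. It therefore applies to formal power series and to functions with parameters.

\section{Inversion formulas}\label{S:inv}

In this section we solve equations (\ref{E:AB}) and invert the operator $\sigma$.

Consider an alternating list of marked vertices $y_0,w_1,y_1,\ldots,w_n,y_n$. We call the vertices $w_j$ \emph{pivots}. A partial order on the list is \emph{reducible} if every sublist $y_i,w_{i+1},\ldots,w_j,y_j$ with $i<j$ contains a pivot which is incomparable with all other vertices of that sublist. Let $S_n=W_\Ccal$, where $\Ccal$ is the set of reducible orders. Thus $S_0$ is the identity operator.

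For $J\subset\{1,\ldots,n\}$ we define an operator $S_n^J$ as follows. Deleting the pivots $w_j$, $j\in J$, cuts the list into $|J|+1$ alternating lists. We apply the appropriate operator $S$ in the variables of each piece and take the $\ast$-product of the results in order, treating the deleted pivots as parameters. Finally we set these parameters equal to the point of evaluation.

\begin{lemma}\label{L:inv}
For $n\ge1$ we have $\sum_J(-1)^{|J|}S_n^J=0$.
\end{lemma}
\begin{proof}
By Lemma \ref{L:comp}, $S_n^J$ is the sum over the graphs in which the pivots $w_j$, $j\in J$, are isolated and the path order is reducible on each piece. A sublist that does not lie in one piece contains an isolated pivot. So the second condition is equivalent to reducibility on the whole list.

A graph with reducible path order is thus counted $\sum_{J\subset I}(-1)^{|J|}$ times, where $I$ indexes its isolated pivots, and no other graph occurs. The definition of reducibility, applied to the whole list, shows that $I$ is nonempty. Hence the count is zero.
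\end{proof}

Fix a point $x$ and pass to formal power series at $x$. For a section $f$ of $\End(E)$ we introduce the $\End(E_x)$-valued series
\begin{align*}
 f_x(y)&=\tau(x,y)f(y)\tau(y,x),\\
 Q(y)&=\tau(x,y)\tau(y,x),\qquad q=Q-1,\\
 \lambda(y,w)&=\tau(x,y)\tau(y,w)\tilde\tau(x,w)-Q(y),\\
 \rho(w,y)&=\tilde\tau(w,x)\tau(w,y)\tau(y,x)-Q(y).
\end{align*}
Thus $Q+\lambda$ and $Q+\rho$ are holonomies of $\tau$ around the triangle $x,y,w$. The series $q,\lambda,\rho$ vanish when any one of their arguments equals $x$, and
\begin{equation}\label{E:diag}
 \lambda(y,y)=\rho(y,y)=1-Q(y).
\end{equation}
For a series $\phi(y)$, let $S_{i,j}[\phi]$ be the result of applying $S_{i+j}$ to
\begin{equation}\label{E:block}
 \lambda(y_{-i},w_{-i})\cdots\lambda(y_{-1},w_{-1})\,\phi(y_0)\,\rho(w_1,y_1)\cdots\rho(w_j,y_j).
\end{equation}
The variables, read from left to right, form an alternating list. By (\ref{E:bound}), the coefficient of $\nu^r$ in $S_{i,j}[\phi]$ vanishes at $x$ to order at least $2(i+j)-6r$. The same holds with $S_{i+j}^J$ in place of $S_{i+j}$. Hence the sums over $i$ and $j$ below converge coefficientwise. We set
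\[
 a_w=\sum_{j\ge0}S_{0,j}[\rho(w,\cdot)],\qquad b_w=\sum_{i\ge0}S_{i,0}[\lambda(\cdot,w)].
\]

\begin{proposition}\label{P:sol}
The families $A_w=\tau(w,x)(1+a_w)$ and $B_w=(1+b_w)\tau(x,w)$ solve (\ref{E:AB}) and satisfy $A_x=B_x=1$. For these families
\begin{equation}\label{E:hat}
 \hat f=\sum_{i,j\ge0}S_{i,j}[f_x].
\end{equation}
\end{proposition}
\begin{proof}
We have $a_x=b_x=0$. Thus $A_x=B_x=1$, and the geometric series for $(1+a_y)^{-1}$ and $(1+b_y)^{-1}$ converge.

Apply $\sum_J(-1)^{|J|}S_{i+j}^J$ to (\ref{E:block}), evaluate at $y$, and sum over $i$ and $j$. By Lemma \ref{L:inv} the result is $\phi(y)$. On the other hand, each piece to the right of the one containing $y_0$ carries a function $\rho(y,y_k)\rho(w_{k+1},y_{k+1})\cdots$ and gives a term of $a_y$. Each piece to the left gives a term of $b_y$. Each of these pieces comes with a factor $-1$. Therefore
\begin{equation}\label{E:twoside}
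 \Big((1+b_y)^{-1}\ast\sum_{i,j}S_{i,j}[\phi]\ast(1+a_y)^{-1}\Big)(y)=\phi(y).
\end{equation}
The same computation with $i=0$ and $\phi=\rho(w,\cdot)$ gives
\[
 \big(a_w\ast(1+a_y)^{-1}\big)(y)=\rho(w,y).
\]
Setting $w=y$ and using (\ref{E:diag}), we find that $(1+a_y)^{-1}(y)=Q(y)$. Adding the two equalities, we obtain
\[
 \big((1+a_w)\ast(1+a_y)^{-1}\big)(y)=\tilde\tau(w,x)\tau(w,y)\tau(y,x),
\]
which is the first equation in (\ref{E:AB}). The second follows in the same way with $j=0$ and $\phi=\lambda(\cdot,w)$. Finally,
\[
 \sigma(F)(y)=\tilde\tau(x,y)\big((1+b_y)^{-1}\ast F\ast(1+a_y)^{-1}\big)(y)\,\tilde\tau(y,x),
\]
so (\ref{E:twoside}) with $\phi=f_x$ proves (\ref{E:hat}).
\end{proof}

\section{A formula for the star product $\star$}

In this section we combine Proposition \ref{P:sol} with the composition formula and compute the total coefficient of each graph.

A \emph{word} is a finite sequence of the letters $f,g,q,\lambda,\rho$ in which $f$ and $g$ occur once each, with $f$ before $g$. Each letter $f,g,q$ carries one marked vertex. A letter $\lambda$ carries two marked vertices $y,w$, and a letter $\rho$ carries two marked vertices $w,y$, in the order written. In both cases $w$ is a pivot.

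Let $\G$ be the set of isomorphism classes of graphs equipped with a word, such that the marked vertices are those of the word, in order, and none of them is isolated except possibly $f$ and $g$. For $[\Gamma]\in\G$ we replace the letters by the series $f_x,g_x,q,\lambda,\rho$ in the variables of their vertices and multiply them in order. Applying $\Gamma$ to this product and evaluating at $x$, we obtain an endomorphism $\Gamma(f,g)(x)$ of $E_x$. By (\ref{E:bound}), only finitely many graphs from $\G$ contribute to each power of $\nu$.

A \emph{block} of $\Gamma$ is a nonempty segment of its word of the form $\lambda^i\,t\,\rho^j$ on whose vertices the path order is reducible. Here $i,j\ge0$, and the \emph{center} $t$ is $f$, $g$, $q$, or empty. If the center is empty, we put in its place an extra vertex incomparable with all others, so that the list alternates.

We number certain positions in the word. Position $0$ is its beginning, positions $1,\ldots,N-1$ are the gaps between adjacent letters from $f$ to $g$, and position $N$ is its end. For a position $\alpha$, let $\kappa(\alpha)$ be the first position $\beta>\alpha$ such that the segment between $\alpha$ and $\beta$ is not a block. If there is no such position, set $\kappa(\alpha)=\infty$. The \emph{orbit} of $\alpha$ consists of the finite terms of the sequence $\alpha,\kappa(\alpha),\kappa(\kappa(\alpha)),\ldots$. Let $\chi_\alpha(\Gamma)=1$ if this orbit contains $N$, and $\chi_\alpha(\Gamma)=0$ otherwise.

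\begin{theorem}\label{T:main}
Let $\ast$ be a star product with separation of variables on a pseudo-K\"ahler manifold, and let $(E,\nabla)$ be any smooth complex vector bundle with a connection. Then the star product $\star$ on $\End(E)$ is given on every chart with a potential by the formula
\begin{equation}\label{E:main}
 f\star g=\sum_{[\Gamma]\in\G}\frac{c(\Gamma)}{|\Aut(\Gamma)|}\,\Gamma(f,g),
\end{equation}
where
\[
 c(\Gamma)=(-1)^{R(\Gamma)}\big(\chi_0(\Gamma)-\chi_1(\Gamma)\big)\in\{0,1,-1\}.
\]
\end{theorem}
\begin{proof}
We use the families from Proposition \ref{P:sol}. Since $A_x=B_x=1$, we have $\sigma(F)(x)=F(x)$ for all $F$. In particular, $\hat1-1$ vanishes at $x$. By Lemma \ref{L:comp} and (\ref{E:bound}), the geometric series for $\hat1^{-1}$ converges coefficientwise. Hence
\[
 (f\star g)(x)=\sum_{n\ge0}(-1)^n\big(\hat f\ast(\hat1-1)^{\ast n}\ast\hat g\big)(x).
\]
By (\ref{E:hat}), $\hat f$ and $\hat g$ are sums over blocks with the centers $f$ and $g$. Since $1_x=1+q$ and a constant can only stand at an isolated vertex, $\hat1-1$ is the sum over blocks whose center is $q$ or empty. We multiply these sums using Lemma \ref{L:comp}. A graph with an isolated marked vertex other than $f$ or $g$ gives zero at $x$. We obtain (\ref{E:main}) with
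\[
 c(\Gamma)=(-1)^{R(\Gamma)}\sum(-1)^k,
\]
where the sum is over the sequences of positions $0=\alpha_0<\ldots<\alpha_k=N$ which cut the word into blocks. Here $k=n+2$; no block contains both $f$ and $g$, so $k\ge2$ automatically.

Let $Z$ be the upper unitriangular matrix indexed by the positions whose entry $Z_{\alpha\beta}$, $\alpha<\beta$, is $1$ if the segment between $\alpha$ and $\beta$ is a block and $0$ otherwise. Expanding the inverse of $Z$ in a geometric series, we see that $\sum(-1)^k$ is the $(0,N)$ entry of this inverse.

A nonempty initial segment of a block is a block. Indeed, reducibility passes to sublists, and it persists when the last vertex of a list is replaced by one incomparable with all others. Hence $Z_{\alpha\beta}=1$ exactly when $\alpha\le\beta<\kappa(\alpha)$. The sum of the rows of $Z$ over the orbit of $\alpha$ is therefore the indicator function of $\{\beta\ge\alpha\}$. The difference of these sums for $\alpha=0$ and $\alpha=1$ is the row $(1,0,\ldots,0)$. So row $0$ of the inverse matrix is the difference of the indicator functions of the two orbits. Its entry at $N$ is $\chi_0(\Gamma)-\chi_1(\Gamma)$.
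\end{proof}

Only graphs with one edge contribute to order $\nu$. Since $\tau(y,y)=1$, we have $dq(x)=0$, and (\ref{E:normal}) gives $df_x(x)=\nabla f(x)$. A letter $\lambda$ or $\rho$ whose two vertices are joined by an edge lies in no block. Thus
\begin{equation}\label{E:first}
 f\star g=fg+\nu g^{\bar lk}(\nabla_{\bar l}f)(\nabla_kg)\pmod{\nu^2}.
\end{equation}

{\it Example.} Let $M=\C^m$, $\Phi=\nu^{-1}\sum|z^k|^2$, and $x=0$, and write $\Omega_{ab}=[\nabla_a,\nabla_b]$ for the curvature of $E$. Up to cubic terms, $q=\Omega_{k\bar p}z^k\bar z^p$ and
\[
 \rho(w,y)=\lambda(w,y)=\tfrac12\Omega_{kp}z_w^kz_y^p+\tfrac12\Omega_{\bar k\bar p}\bar z_w^k\bar z_y^p-\Omega_{k\bar p}z_y^k\bar z_w^p.
\]
With parentheses denoting symmetrization, the coefficient of $\nu^2$ in (\ref{E:main}) is
\begin{multline*}
 \tfrac12(\nabla_{(\bar k}\nabla_{\bar p)}f)(\nabla_{(k}\nabla_{p)}g)-(\nabla_{\bar k}f)\Omega_{k\bar p}(\nabla_pg)\\
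 +\tfrac12(\nabla_{\bar k}f)(\nabla_{\bar p}g)\Omega_{kp}+\tfrac12\Omega_{\bar k\bar p}(\nabla_kf)(\nabla_pg).
\end{multline*}
The four terms come from the words $fg$, $fqg$, $fg\rho$, and $\lambda fg$.

{\it Remark.} For a direct sum of bundles with connections, the families $A$ and $B$ can be chosen block diagonal. Hence (\ref{E:main}) also gives associative deformations of the compositions
\[
 \Hom(E_2,E_3)\times\Hom(E_1,E_2)\to\Hom(E_1,E_3)
\]
for arbitrary bundles with connections.

\section{Separation of variables on endomorphism bundles}

In this section we return to the setting of \cite{K3} and then determine how far separation of variables extends.

Let $\M\subset\G$ consist of the graphs with a word $fq^sg$, $s\ge0$, in which every vertex $q$ has an incoming and an outgoing edge. We call the vertices $q$ special and write $s=\mathbf s(\Gamma)$. A vertex is internal if it is regular or special. Up to the expansion of $\Phi$ and $G^{\bar lk}$ in powers of $\nu$, these are the graphs of \cite{K3}. If the curvature is of type $(1,1)$, then by (\ref{E:tauhol})
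\[
 Q(y)=u(x)\,\tilde u(z_y,\bar z_x)\,u(y)\,\tilde u(z_x,\bar z_y).
\]
The special vertices of \cite{K3} carry the derivatives of $\log Q$, whereas ours carry the derivatives of $Q$.

\begin{theorem}\label{T:hol}
If the curvature of $\nabla$ is of type $(1,1)$, then
\begin{equation}\label{E:hol}
 f\ast_ug=\sum_{[\Gamma]\in\M}\frac{(-1)^{R(\Gamma)+\mathbf s(\Gamma)}}{|\Aut(\Gamma)|}\,\Gamma(f,g).
\end{equation}
The edges act on $f$ by the operators $\nabla_{\bar l}$ and on $g$ by the operators $\nabla_k$. No other choice of numerical coefficients on $\M$ gives $\ast_u$ for all K\"ahler manifolds and all holomorphic Hermitian bundles.
\end{theorem}
\begin{proof}
The series $h(y)=u(x)\tilde u(z_y,\bar z_x)$ is holomorphic and the series $h'(y)=\tilde u(z_x,\bar z_y)$ is antiholomorphic. By (\ref{E:tauhol}), $f_x=h\ast(fu)\ast h'$ and $Q=h\ast u\ast h'$. So (\ref{E:uprod}) gives
\[
 (f\ast_ug)_x=f_x\ast Q^{-1}\ast g_x=\sum_{s\ge0}(-1)^sf_x\ast q^{\ast s}\ast g_x.
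\]
We evaluate at $x$ and apply Lemma \ref{L:comp}. The series $q$ vanishes for $z_y=z_x$ and for $\bar z_y=\bar z_x$, so only graphs from $\M$ contribute. This proves (\ref{E:hol}). For $z_y=z_x$ we have $f_x=f$, and for $\bar z_y=\bar z_x$ we have $g_x=u(x)(\tilde ugu)\tilde u(x)$. Together with (\ref{E:u}), this gives the second statement.

For the last statement, suppose that a sum $\sum\gamma(\Gamma')\Gamma'(f,g)$ over $\M$ vanishes for all data, and fix $[\Gamma]\in\M$. Introduce a coordinate $z^\epsilon$ for each edge $\epsilon$ of $\Gamma$. For a vertex $v$, let $m_v$ be the product of the $z^\epsilon$ over its incoming edges and the $\bar z^\epsilon$ over its outgoing edges. Let $v_1,\ldots,v_s$ be the special vertices in order, and let $I_{j,k}$ be the matrix units of size $s+1$. With a complex parameter $t_v$ for each internal vertex, set
\begin{gather*}
 \nu\Phi=\sum_\epsilon|z^\epsilon|^2+2\operatorname{Re}\sum_{v\text{ regular}}t_vm_v,\\
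 u=1+T+T^\dagger,\qquad T=\sum_{j=1}^st_{v_j}m_{v_j}I_{j,j+1}.
\end{gather*}
Near $x=0$ these define a K\"ahler metric and a Hermitian metric, with $G^{\bar lk}(0)=\nu\delta^{lk}$ and $Q=u$. Let $f$ and $g$ be the scalar monomials $m_v$ of the vertices $f$ and $g$.

The $(1,s+1)$ entry of $\Gamma'(f,g)(0)$ is a polynomial in the $t_v$ and $\bar t_v$. Consider its coefficient of $\prod_vt_v$. A contribution to it matches the internal vertices of $\Gamma'$ bijectively with those of $\Gamma$, and the matrix units force the special vertices to be matched in order. It also labels the edges of $\Gamma'$ by coordinates. It is nonzero only if, at every vertex, the labels are exactly the incoming and outgoing edges of the corresponding vertex of $\Gamma$. Thus the coefficient is $\nu^{e(\Gamma)-R(\Gamma)}$ times the number of isomorphisms $\Gamma'\to\Gamma$. It follows that $\gamma(\Gamma)=0$.
\end{proof}

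{\it Remark.} For a word $fq^sg$ the blocks are the single letters, so Theorem \ref{T:main} gives $c(\Gamma)=(-1)^{R(\Gamma)+s}$. Thus, for curvature of type $(1,1)$, the terms of (\ref{E:main}) containing $\lambda$ or $\rho$ add up to zero. We claim uniqueness of the coefficients only for (\ref{E:hol}), since the series $q,\lambda,\rho$ are not independent.

In the last theorem the scalar product $\ast$ is allowed to vary. We call an associative bidifferential product (\ref{E:star}) on $\End(E)$ \emph{admissible} if it has separation of variables with respect to $\nabla$ and agrees with (\ref{E:first}) modulo $\nu^2$. We do not assume that it is associated to a scalar star product.

\begin{theorem}\label{T:class}
An admissible product exists if and only if the trace-free part $\Omega_0$ of the curvature of $\nabla$ is of type $(1,1)$. In this case the admissible products correspond bijectively to the closed formal $(1,1)$-forms $\omega=\nu^{-1}\omega_{-1}+\omega_0+\ldots$. Each of them is given locally by (\ref{E:hol}), for a connection with curvature $\Omega_0$ which induces $\nabla$ on $\End(E)$.
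\end{theorem}
\begin{proof}
Let $\bullet$ be admissible. Right multiplication by the scalar section $z^k$ has the form $z^k+\nu D^k+\nu^2X^k+\ldots$, where $D^k=g^{\bar lk}\nabla_{\bar l}$. It commutes with left multiplication by $z^p$, which is pointwise, so $[X^k,z^p]=0$. The right multiplications by $z^k$ and $z^p$ also commute, because $z^k\bullet z^p=z^p\bullet z^k$. At order $\nu^2$ this gives $[D^k,D^p]=0$.

On scalar sections this says that the vector fields $g^{\bar lk}\p_{\bar l}$ commute. They span $T^{0,1}M$, so the curvature of $\End(E)$ has no $(0,2)$ part. The left multiplications by $\bar z^l$ show in the same way that it has no $(2,0)$ part. Hence $\Omega_0$ is of type $(1,1)$.

Now let $\Omega_0$ be of type $(1,1)$. In a local frame, the trace-free part of the connection matrix defines a connection with curvature $\Omega_0$ which induces $\nabla$ on $\End(E)$. Two such connections differ by a closed scalar $1$-form. Locally they are therefore related by a scalar automorphism of $E$, which acts trivially on $\End(E)$. So for each scalar product $\ast$ with separation of variables, the products $\star$ of these local connections glue. By Proposition \ref{P:red} the result is locally $\ast_u$, and it is admissible by Theorem \ref{T:hol} and (\ref{E:first}).

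It remains to show that every admissible product $\bullet$ arises from a unique $\ast$. Take $u$ as in (\ref{E:u}) for one of the local connections and set
\[
 \phi\circ\psi=\big((\phi\tilde u)\bullet(\psi\tilde u)\big)u.
\]
This product is associative, has the unit $u$, and equals $\phi\tilde u\psi$ modulo $\nu$. If $a$ is a holomorphic matrix and $b$ is an antiholomorphic matrix, then $\nabla^{0,1}a=0$ and $\nabla^{1,0}(ub\tilde u)=0$. Separation of variables and associativity then give
\[
 (a\phi)\circ(\psi b)=a(\phi\circ\psi)b.
\]
Let $j$ be the $\circ$-inverse of the identity matrix $1$, and define $\phi\ast\psi=\phi\circ j\circ\psi$. This is an associative bidifferential deformation of the pointwise product with the unit $1$. It satisfies $a\ast\psi=a\psi$ and $\phi\ast b=\phi b$.

In particular, constant matrices act pointwise on both sides. Their commutant consists of the scalar functions, which therefore form a subalgebra. Expanding in matrix units, we see that $\ast$ is the matrix extension of a scalar product with separation of variables. The $\ast$-inverse of $u$ is $1\circ1$, whence
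\[
 \phi\ast u^{-1}\ast\psi=\phi\circ j\circ1\circ1\circ j\circ\psi=\phi\circ\psi.
\]
This means that $\bullet=\ast_u$. The isomorphism $f\mapsto(fu)\ast u^{-1}$ from $\bullet$ to $\ast$ is the identity modulo $\nu$. So the commutators of scalar functions for the two products agree modulo $\nu^2$, and $\ast$ induces the Poisson bracket of $M$.

If we start from $\bullet=\ast_u$, then $j=u\ast u$ and the procedure returns $\ast$. Hence the local scalar products are unique and agree on overlaps. The theorem now follows from the classification in \cite{K1}.
\end{proof}

{\it Example.} On a complex torus of dimension at least three, the squares of integral classes of degree two span the cohomology of degree four. Hence there is a smooth line bundle $L$ such that $c_1(L)^2$ is not of type $(2,2)$. For any connection on $E=L\oplus\C$, the form $\tr(\Omega_0\wedge\Omega_0)$ represents a nonzero multiple of $c_1(L)^2$. Thus $E$ has no holomorphic structure, and no connection on $E$ allows an admissible product. Theorem \ref{T:main} applies to every connection on this bundle.

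\end{document}
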